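\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qn}[1]{[#1]_q}
\newcommand{\vek}[1]{\mathbf{#1}}
\newcommand{\wt}{\operatorname{wt}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{A short proof of the length theorem for divisible codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiermaier and Kurz characterized the effective lengths of $q^r$-divisible linear codes over $\F_q$ by the sign of one coefficient in a digit expansion.
In this note, a simpler, self-contained proof is given.
A single counting identity shows that every $\Delta$-divisible code has the same effective length and the same maximum weight as an explicit direct sum of $\Delta$-divisible repeated simplex codes.
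The characterization is read off from this sum.

The same argument yields their bound on the maximum weight, as well as the effective lengths for every other divisor $\Delta$.
\end{abstract}

\maketitle

\section{Introduction}
Given a positive integer $\Delta$, a linear code over $\F_q$ is \emph{$\Delta$-divisible} when $\Delta$ divides the Hamming weight of each codeword.
The notion goes back to Ward \cite{Ward81}; surveys are \cite{Ward01,KurzSurvey}.
Coordinates which vanish on the whole code have no influence on the weights.
The number of the remaining coordinates is the \emph{effective length}, and a code is \emph{full-length} if this number equals its length.

For $\Delta=q^r$ with $r\in\N_0$, the possible effective lengths were found by Kiermaier and Kurz \cite{KK}.
Their answer uses the sequence $S_q(r)=(s_0,\ldots,s_r)$ of \emph{base numbers}
\[
  s_i=q^i+q^{i+1}+\ldots+q^r .
\]
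Every integer $n$ can be written in exactly one way as
\begin{equation}
  \label{eq:expansion}
  n=\sum_{i=0}^r a_is_i
  \qquad\text{with } a_0,\ldots,a_{r-1}\in\{0,\ldots,q-1\}\text{ and } a_r\in\Z .
\end{equation}
This is the \emph{$S_q(r)$-adic expansion} of $n$, with \emph{leading coefficient} $a_r$.

\begin{theorem}[{\cite[Th.~1]{KK}}]
  \label{thm:main}
  For a prime power $q$, $r\in\N_0$ and $n\in\Z$, these two conditions are equivalent:
  \begin{enumerate}[(i)]
    \item Some full-length $q^r$-divisible linear code over $\F_q$ has length $n$.
    \item In the $S_q(r)$-adic expansion of $n$, we have $a_r\geq 0$.
  \end{enumerate}
\end{theorem}

The difficulty lies in the implication (i) $\Rightarrow$ (ii).
In \cite{KK}, it is proved by an induction on $r$ which follows the digits $a_i$ from a multiset of points to a hyperplane section and ends with an estimate for $a_r$.
Kurz \cite{KurzMissing} extended this scheme to all powers of the characteristic.
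We are not aware of a proof along different lines.

The proof given here writes down a representation of $n$ directly.
Delete the support of a codeword of maximum weight, and repeat this step until no coordinate is left.
If $w_1,w_2,\ldots$ are the numbers of deleted coordinates, then
\[
  n=(w_1-qw_2)+(w_2-qw_3)(1+q)+(w_3-qw_4)(1+q+q^2)+\ldots,
\]
and each summand turns out to be the length of a divisible repeated simplex code.
This works for every $\Delta$ and keeps track of the maximum weight.
With the notation $\qn{k}=(q^k-1)/(q-1)$, the outcome is as follows.

\begin{theorem}
  \label{thm:simplex}
  For a prime power $q$, a positive integer $\Delta$ and $n,w\in\Z$, these two conditions are equivalent:
  \begin{enumerate}[(i)]
    \item Some full-length $\Delta$-divisible linear code over $\F_q$ has length $n$ and maximum weight $w$.
    \item There are $b_1,b_2,\ldots\in\N_0$, almost all zero, such that $\Delta\mid b_kq^{k-1}$ for all $k$ and
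    \[
      n=\sum_{k\geq1}b_k\qn{k},\qquad w=\sum_{k\geq1}b_kq^{k-1}.
    \]
  \end{enumerate}
\end{theorem}

The deletion process is not new.
It is the maximum weight counterpart of the usual proof of the Griesmer bound \cite{Griesmer,SolomonStiffler}, and Zhang, Chen, Lin and Liu \cite{ZCLL} used it to extend the antiGriesmer bound of Chen and Xie \cite{ChenXie}.
Our contribution is the observation that the differences $w_k-qw_{k+1}$, which are discarded in the proof of that bound, solve the length problem for divisible codes.

Section~\ref{sect:prelim} recalls simplex codes.
The deletion process is analysed in Section~\ref{sect:residual}, and Section~\ref{sect:expansion} treats the expansion~\eqref{eq:expansion}.
Both theorems are proved in Section~\ref{sect:main}.
Two further consequences are drawn in Section~\ref{sect:application}, and Section~\ref{sect:conclusion} raises two questions.
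None of the proofs relies on a cited result.

\section{Preliminaries}
\label{sect:prelim}
All codes are linear over $\F_q$, and $\wt$ denotes the Hamming weight.
The code of length $0$ is admitted; it is full-length and has maximum weight $0$.

The \emph{simplex code} of dimension $k\geq1$ is generated by a matrix having one non-zero column from each of the $\qn{k}$ one-dimensional subspaces of $\F_q^k$.
A non-zero linear form vanishes on exactly $\qn{k-1}$ of these columns, so every non-zero codeword has weight $q^{k-1}$.
Hence for $b\in\N_0$, the $b$-fold repetition of this code is a full-length code of length $b\qn{k}$ whose non-zero codewords have weight $bq^{k-1}$.

A direct sum of full-length $\Delta$-divisible codes is full-length and $\Delta$-divisible.
Both the length and the maximum weight are additive under direct sums.

\section{Residual codes}
\label{sect:residual}
The \emph{residual} of a code $C$ in a codeword $\vek{x}$ is the code obtained from $C$ by deleting all coordinates in which $\vek{x}$ is non-zero.
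Starting with $C_1=C$, we choose for $k=1,2,\ldots$ any codeword $\vek{x}_k\in C_k$ of maximum weight, set $w_k=\wt(\vek{x}_k)$, and let $C_{k+1}$ be the residual of $C_k$ in $\vek{x}_k$.

\begin{lemma}
  \label{lem:chain}
  Let $C$ be a full-length $\Delta$-divisible code of length $n$.
  Then $n=\sum_{k\geq1}w_k$, and for all $k\geq1$,
  \[
    qw_{k+1}\leq w_k\qquad\text{and}\qquad\Delta\mid q^{k-1}w_k .
  \]
\end{lemma}

\begin{proof}
  Every $C_k$ is full-length, so $w_k\geq1$ as long as a coordinate is left.
  Hence all coordinates are eventually deleted, and $n=\sum_k w_k$.

  Each codeword $\vek{y}'\in C_{k+1}$ is the restriction of some $\vek{y}\in C_k$, and we have
  \begin{equation}
    \label{eq:identity}
    q\wt(\vek{y}')+(q-1)w_k=\sum_{\lambda\in\F_q}\wt(\vek{y}+\lambda\vek{x}_k).
  \end{equation}
  Indeed, at a coordinate in the support of $\vek{x}_k$, the word $\vek{y}+\lambda\vek{x}_k$ is non-zero for exactly $q-1$ values of $\lambda$, and on the other coordinates it equals $\vek{y}'$ for all $q$ values of $\lambda$.

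  The right hand side of~\eqref{eq:identity} is at most $qw_k$.
  For $\vek{y}'=\vek{x}_{k+1}$, this gives $qw_{k+1}\leq w_k$.
  Moreover, \eqref{eq:identity} expresses $q$ times any weight of $C_{k+1}$ as an integer combination of weights of $C_k$.
  By iteration, $q^{k-1}w_k$ is an integer combination of weights of $C$, and thus a multiple of $\Delta$.
\end{proof}

Taken separately, both properties are known.
The inequality is \cite[Lem.~3.3]{ZCLL}, see \cite[Sect.~5.2]{Deng} for its formulation in terms of residuals.
The divisibility of residuals goes back to \cite[Lem.~13]{Ward98}, see also \cite[Lem.~4]{KK}.

\section{The $S_q(r)$-adic expansion}
\label{sect:expansion}
The expansion~\eqref{eq:expansion} exists and is unique \cite[Lem.~8]{KK} for the following reason.
We have $s_i\equiv q^i\pmod{q^{i+1}}$ for all $i$.
So if two digit vectors $(a_0,\ldots,a_{r-1})$ first differ at the index $t$, their sums $\sum_{i<r}a_is_i$ differ modulo $q^{t+1}$.
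These $q^r$ sums therefore represent each residue class modulo $s_r=q^r$ exactly once.

In the following, a \emph{sum of base numbers} may be empty and may have repeated summands.

\begin{lemma}
  \label{lem:carry}
  An integer is a sum of base numbers if and only if its $S_q(r)$-adic expansion has $a_r\geq0$.
\end{lemma}

\begin{proof}
  If $a_r\geq0$, the expansion is such a sum.
  Conversely, take any sum of base numbers.
  For $i=0,\ldots,r-1$ in this order, apply the carry rule
  \begin{equation}
    \label{eq:carry}
    qs_i=s_{i+1}+qs_r
  \end{equation}
  from left to right until fewer than $q$ summands $s_i$ remain.
  The result is the $S_q(r)$-adic expansion, and no coefficient has become negative.
\end{proof}

\section{Proof of the main theorem}
\label{sect:main}

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
  (ii) $\Rightarrow$ (i):
  Take the direct sum, over all $k$ with $b_k>0$, of the $b_k$-fold repeated simplex codes of dimension $k$.

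  (i) $\Rightarrow$ (ii):
  Apply Lemma~\ref{lem:chain} and set $b_k=w_k-qw_{k+1}\geq0$.
  Almost all $w_k$, and hence almost all $b_k$, are zero.
  The numbers $b_kq^{k-1}=q^{k-1}w_k-q^kw_{k+1}$ are multiples of $\Delta$, and their sum is $w_1=w$.
  Finally,
  \[
    \sum_{k\geq1}b_k\qn{k}
    =\sum_{k\geq1}w_k\bigl(\qn{k}-q\qn{k-1}\bigr)
    =\sum_{k\geq1}w_k=n.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Theorem~\ref{thm:simplex}, condition~(i) says that $n$ is a sum of numbers $b\qn{k}$ with $b\in\N_0$, $k\geq1$ and $q^r\mid bq^{k-1}$.
  Every base number $s_i=q^i\qn{r+1-i}$ has this form.
  Conversely, every such number $b\qn{k}$ is a sum of base numbers:
  \begin{itemize}
    \item If $k\leq r+1$, put $i=r+1-k$. Then $q^i\mid b$ and $b\qn{k}=(b/q^i)\,s_i$.
    \item If $k>r+1$, then $b\qn{k}=b\,s_0+b(q+\ldots+q^{k-1-r})\,s_r$.
  \end{itemize}
  So (i) holds if and only if $n$ is a sum of base numbers, which is (ii) by Lemma~\ref{lem:carry}.
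\end{proof}

\begin{remark}
  The construction from simplex codes is that of \cite[Lem.~6 and~7]{KK}; the simplification is in the converse.
  There, \cite{KK} uses two counting arguments, one for the divisibility of hyperplane sections and one averaging over all hyperplanes.
  It then computes the $S_q(r-1)$-adic expansion of the size of a section, derives an inequality for the digit sum from the induction hypothesis, and combines this with the averaging bound to estimate $a_r$.
  Above, identity~\eqref{eq:identity} replaces both counting arguments, and a summation by parts replaces the induction on $r$ together with all of its digit estimates.%
  \footnote{For $q=2$, the substitution $b_k=w_k-qw_{k+1}$ is familiar from the Steenrod algebra, where it matches the admissible monomials with the Milnor basis \cite{Milnor}.}
\end{remark}

\begin{example}
  The even weight subcode of the binary Golay code of length $23$ has the non-zero weights $8$, $12$ and $16$, so it is $4$-divisible.
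  Its residual in a codeword of weight $16$ is the even weight code of length $7$.
  Hence $(w_1,w_2,w_3)=(16,6,1)$ and $(b_1,b_2,b_3)=(4,4,1)$.
  With $S_2(2)=(7,6,4)$, the proof produces
  \[
    23=4\cdot[1]_2+4\cdot[2]_2+1\cdot[3]_2=s_2+2s_1+s_0 .
  \]
  One carry gives the $S_2(2)$-adic expansion $23=s_0+4s_2$, with leading coefficient $4$.
\end{example}

\section{Applications}
\label{sect:application}

Counting the summands in the above proof gives the second theorem of Kiermaier and Kurz.

\begin{corollary}[{\cite[Th.~2]{KK}}]
  The maximum weight $w$ of a $q^r$-divisible code of effective length $n$ satisfies $w\leq\sigma q^r$, where $\sigma=a_0+\ldots+a_r$ is the sum of the coefficients in~\eqref{eq:expansion}.
\end{corollary}

\begin{proof}
  Delete the zero coordinates and take the numbers $b_k$ from Theorem~\ref{thm:simplex}.
  In both cases of the proof of Theorem~\ref{thm:main}, $b_k\qn{k}$ is written as a sum of at least $b_kq^{k-1}/q^r$ base numbers.
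  So $n$ is a sum of at least $w/q^r$ base numbers.
  Each carry~\eqref{eq:carry} raises the number of summands by one, and at the end there are $\sigma$ of them.
\end{proof}

Other divisors need no additional idea.

\begin{corollary}
  \label{cor:all}
  Let $q=p^e$ with $p$ prime, and let $\Delta=dp^f$ with $p\nmid d$.
  Set $t=\lceil f/e\rceil$ and $m_k=\Delta/\gcd(\Delta,q^{k-1})$.
  Then the effective lengths of the $\Delta$-divisible codes over $\F_q$ are exactly the non-negative integer combinations of the numbers $m_k\qn{k}$ with $1\leq k\leq t+1$.
\end{corollary}

\begin{proof}
  The condition $\Delta\mid b_kq^{k-1}$ means $m_k\mid b_k$.
  So by Theorem~\ref{thm:simplex}, the effective lengths are the non-negative integer combinations of all $m_k\qn{k}$ with $k\geq1$.
  For $k>t+1$ we have $m_k=m_{t+1}=d$, and
  \[
    m_k\qn{k}-m_{t+1}\qn{t+1}=d(q^{t+1}+\ldots+q^{k-1})
  \]
  is a positive multiple of $\Delta=m_1\qn{1}$.
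  Hence these $k$ may be omitted.
\end{proof}

For $d=1$, Corollary~\ref{cor:all} gives the generators found in \cite{KurzMissing}, where the start of the induction requires a separate geometric argument.
The case $d>1$ was previously reduced to $d=1$ by Ward's theorem on repeated codes \cite[Th.~1]{Ward81}.

\section{Conclusion}
\label{sect:conclusion}
Two limitations of the method suggest further questions.
\begin{itemize}
  \item The passage to repeated simplex codes does not preserve projectivity, as the Golay example shows.
  Which sequences $(w_k)$ arise from projective $\Delta$-divisible codes?
  An answer would determine the lengths of these codes, which is a problem posed in \cite{KK}.
  \item For additive codes, residuals need not inherit divisibility \cite[Sect.~2]{KurzAdditive}, so the proof of Lemma~\ref{lem:chain} does not carry over.
  Is there an analog of Theorem~\ref{thm:simplex} for these codes, with a larger supply of building blocks?
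\end{itemize}

\begin{thebibliography}{99}

\bibitem{ChenXie}
H.~Chen and C.~Xie,
\emph{Projective linear codes and their simplex complementary codes},
J. Algebra \textbf{673} (2025), 304--320.

\bibitem{Deng}
H.~Deng,
\emph{The generalized Griesmer and antiGriesmer bounds},
arXiv:2608.04495 (2026).

\bibitem{Griesmer}
J.~H. Griesmer,
\emph{A bound for error-correcting codes},
IBM J. Res. Develop. \textbf{4} (1960), 532--542.

\bibitem{KK}
M.~Kiermaier and S.~Kurz,
\emph{On the lengths of divisible codes},
IEEE Trans. Inform. Theory \textbf{66} (2020), 4051--4060; arXiv:1707.00650.

\bibitem{KurzSurvey}
S.~Kurz,
\emph{Divisible codes},
arXiv:2112.11763 (2021, revised 2026).

\bibitem{KurzMissing}
S.~Kurz,
\emph{Lengths of divisible codes: the missing cases},
Des. Codes Cryptogr. \textbf{92} (2024), 2367--2378.

\bibitem{KurzAdditive}
S.~Kurz,
\emph{Divisible additive codes},
arXiv:2611.41770 (2026).

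\bibitem{Milnor}
J.~Milnor,
\emph{The Steenrod algebra and its dual},
Ann. of Math. (2) \textbf{67} (1958), 150--171.

\bibitem{SolomonStiffler}
G.~Solomon and J.~J. Stiffler,
\emph{Algebraically punctured cyclic codes},
Inform. and Control \textbf{8} (1965), 170--179.

\bibitem{Ward81}
H.~N. Ward,
\emph{Divisible codes},
Arch. Math. (Basel) \textbf{36} (1981), 485--494.

\bibitem{Ward98}
H.~N. Ward,
\emph{Divisibility of codes meeting the Griesmer bound},
J. Combin. Theory Ser. A \textbf{83} (1998), 79--93.

\bibitem{Ward01}
H.~N. Ward,
\emph{Divisible codes -- a survey},
Serdica Math. J. \textbf{27} (2001), 263--278.

\bibitem{ZCLL}
G.~Zhang, B.~Chen, L.~Lin and H.~Liu,
\emph{Improved antiGriesmer bounds for linear anticodes and applications},
arXiv:2511.02519 (2025).

\end{thebibliography}

\end{document}
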